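\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,geometry,xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Free}{Free}

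\title[Restricting large $GL_n$-modules]{A positive rule for restricting large $GL_n$-modules to the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{restriction problem} asks for a positive combinatorial rule for the multiplicities of the irreducible $S_n$-modules in an irreducible $GL_n$-module. We give such a rule, in the sense of the counting class $\SP$, for every irreducible $GL_n$-module of dimension at least $\exp(Cn\log^2 n)$, where $C$ is an absolute constant. The rule also holds when the highest weight satisfies $\la_1-\la_n\geq n^{20}$. There is no condition on the $S_n$-module, and one may first take the Kronecker product with any Specht module. In particular, restriction coefficients are in $\SP$ for all regular highest weights. The stable range $n\geq|\la|$ remains open.
\end{abstract}

\maketitle
\tableofcontents

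\section{Introduction}

Let $V_{n,k}$ be the space of complex $n\times k$ matrices, and let $\cP^r(V_{n,k})$ be the homogeneous polynomials of degree $r$ in the matrix entries. We write $W^\la_A$ for the irreducible module of a group or algebra $A$ indexed by $\la$. Howe duality is the decomposition
\begin{equation}\label{eq:howe}
\cP^r(V_{n,k})\cong\bigoplus_{\la} W^\la_{GL_n}\otimes W^\la_{GL_k},
\end{equation}
where $\la$ runs over the partitions of $r$ with at most $\min(n,k)$ parts.

Orellana and Zabrocki \cite{OZ} studied what happens when $GL_n$ is replaced by its subgroup $S_n$ of permutation matrices. The centralizer is then the algebra $\cA_{r,k}(n)=\End_{S_n}(\cP^r(V_{n,k}))$, which for $n\geq 2r$ is their multiset partition algebra, and
\begin{equation}\label{eq:oz}
\cP^r(V_{n,k})\cong\bigoplus_{\mu\vdash n} W^\mu_{\CC S_n}\otimes W^\mu_{\cA_{r,k}(n)}.
\end{equation}
The two decompositions are related by the \defn{restriction coefficients}
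\[
a_{\la\mu}=\dim\Hom_{S_n}(W^\mu_{\CC S_n},W^\la_{GL_n}),
\]
which also give the multiplicity of $W^\la_{GL_k}$ in $W^\mu_{\cA_{r,k}(n)}$.

Littlewood \cite{Li} expressed $a_{\la\mu}$ as the coefficient of $s_\la$ in the plethysm $s_\mu[1+h_1+h_2+\cdots]$. Finding a positive rule for these numbers is the \defn{restriction problem}, and it is central to the approach to the Kronecker coefficients developed in \cite{OZ2,OZ3}. Positive rules are known when $\la$ is a hook \cite{Na}, when $\la$ has at most three columns \cite{Le}, and in some cases when $\mu$ is a row or a column \cite{NPPS}. For general $\la$ there are signed formulas, and the coefficients lie in the quantum counting class $\#\mathsf{BQP}$ \cite{CHPPW}.

We follow \cite{Pa} in taking a positive rule to mean membership in $\SP$. That is, the coefficient should count objects of polynomial size that can be recognized in polynomial time. This is also the sense of the recent rules for two-row plethysm and Kronecker coefficients \cite{PPS,LP}.

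In this paper we give such a rule for all but the smallest $GL_n$-modules. It applies to the more general multiplicities
\[
a_{\la\mu\nu}=\dim\Hom_{S_n}(W^\mu_{\CC S_n},\,W^\nu_{\CC S_n}\otimes W^\la_{GL_n}),
\]
which reduce to $a_{\la\mu}$ when $\nu=(n)$. Put $d_\la=\dim W^\la_{GL_n}$. For running times, $\mu$ and $\nu$ are given as Young diagrams, while the parts of $\la$ may be given in binary.

\begin{theorem}\label{th:main}
There are an absolute constant $C$ and a polynomial time computable function $\wt$, with values in $\{0,1,2\}$, with the following property. Let $n\geq3$, let $\mu,\nu\vdash n$, and let $\la$ be a partition with at most $n$ parts such that
\begin{equation}\label{eq:large}
d_\la\geq\exp(Cn\log^2 n)\qquad\text{or}\qquad \la_1-\la_n\geq n^{20}.
\end{equation}
Then
\[
a_{\la\mu\nu}=\sum_{(P,Q,m)}\wt(\la,P,Q,m),
\]
where $P$ and $Q$ run over the standard tableaux of shapes $\mu$ and $\nu$, and $1\leq m\leq\lfloor d_\la/n!\rfloor$. In particular, $a_{\la\mu\nu}$ agrees with a function in $\SP$ whenever \eqref{eq:large} holds.
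\end{theorem}

For fixed $n$, it is classical that representations of large degree are close to multiples of the regular representation (compare \cite{Ho}). Slonim \cite{Sl} has proved a uniform estimate of this kind for Kronecker coefficients. An estimate does not give a rule, however. The character formula for $a_{\la\mu\nu}$ contains a division by $n!$, and $\SP$ is not known to be closed under exact division. The Jacobi--Trudi formula avoids the division, but its cancellation grows with $\la$. We remove the division at a cost that depends only on $n$, and then pay that cost out of the term of the identity permutation.

The main results are the following.
\begin{enumerate}
\item An exact integer formula for every $a_{\la\mu\nu}$, in which the division by $n!$ is replaced by at most $n^{8n}$ corrections equal to $\pm1$ (Proposition \ref{prop:round}).
\item A bound, uniform in $n$, for the characters of $GL_n$ at permutation matrices (Theorem \ref{th:char}).
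\item The rule of Theorem \ref{th:main}. It covers every $\la$ with $\la_1>\dots>\la_n$, and more generally every $\la$ with at least $C'\sqrt n\log n$ distinct parts (Corollary \ref{cor:regular}).
\item A positive rule for the whole $GL_k$-decomposition of every irreducible $\cA_{r,k}(n)$-module when $k<n$ and $r\geq n^{21}$ (Corollary \ref{cor:algebra}).
\end{enumerate}

This is not a complete solution of the restriction problem. Modules in the stable range $n\geq|\la|$ have dimension at most $\exp(n\log n)$, so Theorem \ref{th:main} misses that range by a factor $C\log n$ in the exponent. Moreover, the function $\wt$ is defined by an explicit arithmetic procedure and not by a lattice word condition. On the other hand, the coefficients we cover are as hard to compute as arbitrary ones (Remark \ref{rem:hard}).

Several ingredients have earlier sources. That a signed count becomes positive once a large enough number is added is a basic fact about gap-definable counting \cite{FFK}. Sorting the rows of an exponent matrix goes back to the work of Garsia and Gessel on multipartite partitions \cite{GG}. Multiplying random conjugates to enlarge the support of a group element was used by Larsen and Tiep for finite classical groups \cite{LT}. Other character estimates for unitary groups, which we do not use, appear in \cite{Po,AGL}.

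Section \ref{sec:prelim} fixes notation. Section \ref{sec:round} removes the division by $n!$, and Section \ref{sec:char} proves the character bound. These two sections are independent. In Section \ref{sec:rule} we combine them and give the applications.

\section{Preliminaries and Definitions}\label{sec:prelim}

\subsection{Characters}
Throughout, $[n]=\{1,\dots,n\}$, logarithms are natural, and $\la$ is padded with zeros to have $n$ parts. Let $\phi_\la$ be the character of $W^\la_{GL_n}$. Let $\chi^\mu$ be the character of $W^\mu_{\CC S_n}$ and $f^\mu$ its degree. We abbreviate $\psi=\chi^\mu\chi^\nu$, so that $\psi(1)=f^\mu f^\nu\leq n!$ and
\begin{equation}\label{eq:inner}
a_{\la\mu\nu}=\langle\phi_\la,\psi\rangle=\frac1{n!}\sum_{\sigma\in S_n}\phi_\la(\sigma)\psi(\sigma).
\end{equation}
The number of points moved by $\sigma$ is $s(\sigma)$. For a composition $\alpha$ of $n$, we let $\pi_\alpha$ be the permutation character of $S_n$ on the cosets of the Young subgroup $S_\alpha$. We will use Weyl's dimension formula
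\begin{equation}\label{eq:weyl}
d_\la=\prod_{1\leq a<b\leq n}\frac{\la_a-\la_b+b-a}{b-a},
\end{equation}
in which every factor is at least $1$. Facts about symmetric functions can be found in \cite[Ch.~I]{Mac}.

\subsection{Signed sums}
Let $F$ and $B$ be integer-valued functions of some input, with $B$ computable in polynomial time. We call $F$ a \defn{signed sum of length $B$} if
\[
F=\sum_{y=1}^{B}\epsilon(y),
\]
where $\epsilon(y)\in\{-1,0,1\}$ is computable in polynomial time from the input and $y$. The length may be exponentially large. We use the following rules, all immediate from the definition.
\begin{itemize}
\item If $F$ is computable in polynomial time and $|F|\leq B$, then $F$ has length $B$.
\item Lengths add under sums and multiply under products. A length can be increased by appending zeros.
\item Suppose a set of indices is encoded injectively in $[N]$, and codes can be recognized and decoded in polynomial time. If the term at each index is a signed sum of length $B$, by one algorithm for all indices, then the total has length $NB$.
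\end{itemize}

Order the standard tableaux of shape $\mu$ by the position of $n$, then by the position of $n-1$, and so on. The hook length formula counts the completions of any partial choice. Hence the resulting bijection with $[f^\mu]$ is computable in polynomial time in both directions.

\begin{lemma}\label{lem:short}
The number $\psi(\sigma)$ is a signed sum of length $f^\mu f^\nu$, and $\langle\pi_\alpha,\psi\rangle$ is a signed sum of length $n^{4n}$.
\end{lemma}

\begin{proof}
By the Murnaghan--Nakayama rule, $\chi^\mu(\sigma)$ is a signed count of border strip tableaux whose strip sizes are the cycle lengths of $\sigma$ in a fixed order. Fill the strips one after another with consecutive integers, each strip row by row from the top and from left to right. This embeds the border strip tableaux in the standard tableaux of shape $\mu$. The image and the signs can be determined in polynomial time, and the first claim follows.

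For the second claim, restriction to $S_\alpha$ gives
\[
\langle\pi_\alpha,\psi\rangle=\sum_{\tau^{(i)}\vdash\alpha_i}c^\mu_{\tau^{(1)}\tau^{(2)}\cdots}\,c^\nu_{\tau^{(1)}\tau^{(2)}\cdots}.
\]
This counts pairs of chains of Littlewood--Richardson tableaux, one filling $\mu$ and one filling $\nu$, with matching contents. Record for each of the $2n$ cells its step in the chain and its entry. There are at most $n^{4n}$ such records.
\end{proof}

\section{Dividing by $n!$}\label{sec:round}

In this section $n\geq2$ and $\la$ is an arbitrary partition with at most $n$ parts.

\subsection{Types of monomials}
We identify a monomial on $V_{n,n}$ with its exponent matrix $X$, so that $S_n$ acts by permuting rows. Set $\varepsilon(X)=\sgn(w)$ if there is a $w\in S_n$ such that, for every $j$, column $j$ of $X$ has sum $\la_{w(j)}-w(j)+j$. Such a $w$ is unique. Set $\varepsilon(X)=0$ if there is none.

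The trace of $\sigma$ on the $e$-th symmetric power of $\CC^n$ is the number of monomials of degree $e$ that it fixes. The Jacobi--Trudi identity therefore gives
\begin{equation}\label{eq:jt}
\phi_\la(\sigma)=\sum_{X:\ \sigma X=X}\varepsilon(X).
\end{equation}

The \defn{type} of $X$ records, for each pair of rows, either that they are equal, or else the first column where they differ and which of them is larger there. For a type $T$ put
\[
c(T)=\sum_{X\text{ of type }T}\varepsilon(X).
\]
The group $S_n$ acts on types, and $c$ is constant on orbits. A permutation that fixes the type of $X$ preserves the lexicographic order of the rows, so it can only permute equal rows. Thus $\sigma$ fixes $X$ if and only if it fixes the type of $X$, and \eqref{eq:jt} becomes
\begin{equation}\label{eq:types}
\phi_\la(\sigma)=\sum_{T:\ \sigma T=T}c(T).
\end{equation}

Each orbit contains exactly one type whose rows are in weakly increasing lexicographic order. This type is determined by the sequence $\beta\in\{1,\dots,n,\infty\}^{n-1}$, where $\beta_a$ is the first column in which rows $a$ and $a+1$ differ and $\infty$ means that they are equal. Every $\beta$ occurs, and we denote its type by $T_\beta$. The stabilizer of $T_\beta$ is the Young subgroup $S_{\alpha(\beta)}$, where $\alpha(\beta)$ lists the sizes of the blocks of equal rows.

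An arbitrary type is encoded by its sequence $\beta$ together with the permutation that sorts its rows, keeping equal rows in their original order. So orbits are encoded in $[n^{2n}]$ and types in $[n^{3n}]$. These bounds do not depend on $\la$.

\subsection{Partial sums}
Fix $\sigma$, and call a row \defn{leading} if its index is the least element of its cycle. A matrix fixed by $\sigma$ is determined by its leading rows. Read the entries of these rows column by column, from top to bottom.

On reaching $X_{aj}$, consider the entries of column $j$ that have already been read and that lie in rows agreeing with row $a$ in the first $j-1$ columns. Suppose they take $p$ distinct values. Then $X_{aj}$ has one of $2p+1$ relative positions: it equals one of these values, or it lies in one of the $p+1$ gaps they determine. Write down the number of its position, counted from below.

The resulting word is the \defn{code} of $X$. It has at most $n^2$ letters, each less than $2n$. By induction on the columns, two matrices fixed by $\sigma$ have the same code exactly when they have the same type. We order the types fixed by $\sigma$ lexicographically by their codes, and let $\Sigma_\sigma(T)$ be the sum of $c(T')$ over the $T'$ that precede $T$.

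\begin{lemma}\label{lem:prefix}
The numbers $\phi_\la(\sigma)$, $c(T)$ and $\Sigma_\sigma(T)$ are computable in polynomial time.
\end{lemma}

\begin{proof}
It suffices to compute the sum of $\varepsilon(X)$ over the matrices fixed by $\sigma$ whose code begins with a given word. Indeed, the empty word gives $\phi_\la(\sigma)$, a complete code gives $c(T)$, and $\Sigma_\sigma(T)$ is a sum of at most $2n^3$ such quantities.

The given word imposes separate conditions on the columns. In column $j$ the cycles of $\sigma$ are divided into groups, and within each group the relative order of the entries, including ties, is prescribed. A cycle whose entry has not been read forms a group by itself.

Suppose a group takes the values $v_1>\dots>v_p\geq0$, and let $E_i$ be the total length of its cycles with value at least $v_i$. The group contributes $\sum_{i<p}E_i(v_i-v_{i+1})+E_pv_p$ to the column sum. Its generating function is therefore
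\[
\frac{q^{E_1+\dots+E_{p-1}}}{(1-q^{E_1})\cdots(1-q^{E_p})}.
\]
Let $G_j(q)$ be the product of these series over the groups in column $j$. By the definition of $\varepsilon$, the required sum is
\[
\det\Big([q^{\la_i-i+j}]\,G_j(q)\Big)_{1\leq i,j\leq n}.
\]
The coefficients of $G_j$ satisfy a linear recurrence of order at most $n^2$, so they can be found by repeated squaring of its companion matrix. The eigenvalues of that matrix are roots of unity. Hence all the integers involved have polynomially many digits, even when $\la$ is given in binary.
\end{proof}

\subsection{Carries}
For a type $T$ fixed by $\sigma$, define the \defn{carry}
\[
\kappa_\sigma(T)=\left\lfloor\frac{\Sigma_\sigma(T)+c(T)}{n!}\right\rfloor-\left\lfloor\frac{\Sigma_\sigma(T)}{n!}\right\rfloor-\left\lfloor\frac{c(T)}{n!}\right\rfloor\in\{0,1\}.
\]
Let $\bar c(T)\in\{0,\dots,n!-1\}$ be the residue of $c(T)$ modulo $n!$.

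\begin{prop}\label{prop:round}
For all $\la$, $\mu$ and $\nu$,
\begin{equation}\label{eq:round}
a_{\la\mu\nu}=\sum_{\sigma\in S_n}\psi(\sigma)\left\lfloor\frac{\phi_\la(\sigma)}{n!}\right\rfloor+E,
\end{equation}
where
\[
E=\sum_\beta\bar c(T_\beta)\,\langle\pi_{\alpha(\beta)},\psi\rangle-\sum_{\sigma\in S_n}\ \sum_{T:\ \sigma T=T}\psi(\sigma)\,\kappa_\sigma(T).
\]
Moreover, $E$ is a signed sum of length $n^{8n}$.
\end{prop}

\begin{proof}
Substitute $c(T)=n!\lfloor c(T)/n!\rfloor+\bar c(T)$ into \eqref{eq:types}, and collect the residues by orbits. This gives
\[
\phi_\la(\sigma)=n!\sum_{T:\ \sigma T=T}\left\lfloor\frac{c(T)}{n!}\right\rfloor+\sum_\beta\bar c(T_\beta)\,\pi_{\alpha(\beta)}(\sigma).
\]
Summing the definition of the carry over $T$, the first two terms telescope, so
\[
\sum_{T:\ \sigma T=T}\left\lfloor\frac{c(T)}{n!}\right\rfloor=\left\lfloor\frac{\phi_\la(\sigma)}{n!}\right\rfloor-\sum_{T:\ \sigma T=T}\kappa_\sigma(T).
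\]
Inserting these two identities into \eqref{eq:inner} proves \eqref{eq:round}.

Residues and carries are computable in polynomial time by Lemma \ref{lem:prefix}. By Lemma \ref{lem:short}, the first sum in $E$ has length $n^{2n}\cdot n^n\cdot n^{4n}$, and the second has length $n^n\cdot n^{3n}\cdot n^n$. The total is at most $n^{8n}$.
\end{proof}

\begin{example}
Let $n=2$, $\la=(2,0)$ and $\mu=\nu=(2)$. The matrices with $\varepsilon(X)\neq0$ have second column zero and first column $(0,2)$, $(1,1)$ or $(2,0)$. They have three different types, each with $c(T)=1$, and these form two orbits.

For the identity, the running totals are $1,2,3$, so there is one carry. The transposition fixes only the middle matrix and has no carry. Thus $E=2-1$, and \eqref{eq:round} reads $a_{\la\mu}=\lfloor3/2\rfloor+\lfloor1/2\rfloor+1=2$. The two invariants are $x_1^2+x_2^2$ and $x_1x_2$.
\end{example}

\section{Characters of $GL_n$ at permutation matrices}\label{sec:char}

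In this section $n\geq3$. Our aim is the following estimate.

\begin{theorem}\label{th:char}
There is an absolute constant $C$ such that every $\la$ satisfying \eqref{eq:large} has $d_\la\geq n^{10n}$ and
\begin{equation}\label{eq:char}
|\phi_\la(\sigma)|\leq n^{-2s(\sigma)}\,d_\la\qquad\text{for all }\sigma\in S_n.
\end{equation}
\end{theorem}

We first treat the case $\la_1-\la_n\geq n^{20}$. In the remaining case we bound the character at unitary matrices with well-spread eigenvalues, and then pass from $\sigma$ to such matrices by multiplying random conjugates.

\subsection{Highest weights with a large gap}

\begin{prop}\label{prop:gap}
If $\la_1-\la_n\geq n^{20}$, then $d_\la\geq n^{10n}$ and \eqref{eq:char} holds.
\end{prop}

\begin{proof}
Choose $i$ with $G=\la_i-\la_{i+1}\geq n^{19}$. Passing to the dual module and tensoring with a power of the determinant changes neither $d_\la$ nor $|\phi_\la(\sigma)|$. So we may assume that $i\leq n/2$. The factors of \eqref{eq:weyl} with $a\leq i<b$ give
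\[
d_\la\geq(G/n)^{n-1}\geq n^{18(n-1)}\geq n^{10n}.
\]

Let $s=s(\sigma)>0$ and $t=\lceil s/6\rceil$. The eigenvalues of a cycle of length $l\geq2$ are the powers of $\zeta=e^{2\pi\sqrt{-1}/l}$. They contain the disjoint pairs $\{\zeta^j,\zeta^{j+\lfloor l/2\rfloor}\}$ for $0\leq j<\lfloor l/2\rfloor$, and the members of each pair are at distance at least $\sqrt3$. Hence $\sigma$ has at least $s/3$ such pairs.

A greedy choice gives at least $(n-i)/3\geq n/6$ elements of $[n-i]$, no two of which differ by $1$ or by $i$. Let $A$ consist of $t$ of them. The sets $\{a,a+i\}$ for $a\in A$ are disjoint. So $\sigma$ is conjugate to a diagonal matrix $g=\mathrm{diag}(z_1,\dots,z_n)$ with $|z_a-z_{a+i}|\geq\sqrt3$ for every $a\in A$.

For each partition $\gamma$ with at most $n$ parts, the flag variety carries a line bundle $\cL_\gamma$ whose space of sections is $W^\gamma_{GL_n}$ and whose higher cohomology vanishes \cite[II.4.5]{Ja}. Let $\omega=(1^i)$. The sections of $\cL_\omega$ are spanned by the maximal minors of a generic $i\times n$ matrix. Let $\Delta_a$ be the minor on the columns $a,\dots,a+i-1$. It is an eigenvector of $g$ with eigenvalue $\xi_a=z_a\cdots z_{a+i-1}$, and
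\[
|\xi_a-\xi_{a+1}|=|z_a-z_{a+i}|\geq\sqrt3\qquad(a\in A).
\]

In a diagonal term order, the leading monomials of the $\Delta_a$ involve disjoint sets of variables. So any $t$ of these minors form a regular sequence. Their common zero locus on the Grassmannian, and hence on the flag variety, has codimension $t$ or is empty.

Let $D$ be the shift operator that replaces $\la$ by $\la-\omega$. Take any set $J\subseteq[n-i+1]$ of size $t$, and tensor the Koszul complex of $(\Delta_a)_{a\in J}$ with $\cL_\la$. Its terms are sums of the bundles $\cL_{\la-p\omega}$ with $p\leq t\leq G$, and these have no higher cohomology. The complex of global sections is therefore a resolution of a quotient of $W^\la_{GL_n}$. This quotient has dimension $(1-D)^td_\la$, and $g$ acts on it with trace $\prod_{a\in J}(1-\xi_aD)\,\phi_\la(g)$. As $g$ is unitary,
\begin{equation}\label{eq:koszul}
\Big|\prod_{a\in J}(1-\xi_aD)\,\phi_\la(g)\Big|\leq(1-D)^td_\la.
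\end{equation}

Now expand the identity
\[
1=\prod_{a\in A}\frac{\xi_a(1-\xi_{a+1}D)-\xi_{a+1}(1-\xi_aD)}{\xi_a-\xi_{a+1}}
\]
and apply it to $\phi_\la(g)$. The sets $\{a,a+1\}$ for $a\in A$ are disjoint, so \eqref{eq:koszul} applies to each of the $2^t$ terms. We obtain
\[
|\phi_\la(g)|\leq(2/\sqrt3)^t\,(1-D)^td_\la.
\]

By \eqref{eq:weyl}, $R(x)=d_{\la+(x-G)\omega}$ is a polynomial in $x$ with nonnegative coefficients and degree $i(n-i)\leq n^2/4$. By the mean value theorem, its $t$-th backward difference at $G$ satisfies
\[
(1-D)^td_\la\leq R^{(t)}(G)\leq\Big(\frac{n^2}{4G}\Big)^tR(G).
\]
Since $R(G)=d_\la$, we conclude that $|\phi_\la(\sigma)|\leq n^{-17t}d_\la\leq n^{-2s}d_\la$.
\end{proof}

\subsection{Gelfand--Tsetlin patterns}
Call a unitary matrix \defn{spread} if its eigenvalues can be ordered as $z_1,\dots,z_n$ so that $|z_k-z_{k+1}|\geq1/10$ for every $k<n$.

\begin{lemma}\label{lem:spread}
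There is an absolute constant $c>0$ such that, if $\la_1-\la_n<n^{20}$ and $h$ is spread, then
\[
|\phi_\la(h)|\leq2d_\la\exp\Big(-c\,\frac{\log d_\la}{\log n}\Big).
\]
\end{lemma}

\begin{proof}
A Gelfand--Tsetlin pattern is an integer array $x=(x_{k,i})_{1\leq i\leq k\leq n}$ with $x_{n,i}=\la_i$ and $x_{k+1,i}\geq x_{k,i}\geq x_{k+1,i+1}$. There are $d_\la$ patterns. With $u_k=z_k/z_{k+1}$, the tableau formula for a Schur polynomial reads
\begin{equation}\label{eq:gt}
\phi_\la(h)=z_n^{|\la|}\sum_x\ \prod_{1\leq i\leq k<n}u_k^{\,x_{k,i}}.
\end{equation}

Call the positions $(k,i)$ with $k<n$ \defn{sites}. Two sites are neighbors if they occur in a common inequality, so a site has at most four neighbors. When all other entries are fixed, the entry at a site ranges over an interval of integers. Let $\Free(x)$ be the set of sites where this interval has at least two elements.

Since $|1-u_k|\geq1/10$, we have $|1+u_k|\leq2-1/400$. Grouping consecutive terms in pairs gives
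\[
|1+u_k+\dots+u_k^{L-1}|\leq\theta L\qquad\text{for }L\geq2,\quad\text{where }\theta=1-1/1200.
\]
Let $S$ be a set of sites, no two of which are neighbors. In \eqref{eq:gt}, sum first over the entries in $S$. They vary independently, in intervals determined by the other entries. Therefore
\begin{equation}\label{eq:indep}
|\phi_\la(h)|\leq\sum_x\theta^{|S\cap\Free(x)|}.
\end{equation}

We average \eqref{eq:indep} over a random $S$. Mark each site independently with probability $1/2$, and let $S$ consist of the marked sites that have no marked neighbor. A site has at most $16$ other sites within distance two. So $\Free(x)$ contains at least $|\Free(x)|/17$ sites at mutual distance at least three. These belong to $S$ independently, each with probability at least $1/32$. Hence there is an absolute constant $c_1>0$ such that
\begin{equation}\label{eq:free}
|\phi_\la(h)|\leq\sum_x e^{-c_1|\Free(x)|}.
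\end{equation}

It remains to show that few patterns have few free sites. At a site $(k,i)\notin\Free(x)$, the entry equals the larger of its lower bounds $x_{k+1,i+1}$ and $x_{k-1,i}$, the latter being absent when $i=k$. Both bounds sit at positions with a larger value of $2i-k$. So $x$ can be recovered, in decreasing order of $2i-k$, from $\Free(x)$ and the entries there.

There are $\binom n2$ sites, and at most $n^{20}$ possible values for an entry. It follows that at most $n^{22F}$ patterns have $F$ or fewer free sites. For $F=\lfloor\log d_\la/(44\log n)\rfloor$ this number is at most $d_\la^{1/2}$. Now \eqref{eq:free} gives
\[
|\phi_\la(h)|\leq d_\la^{1/2}+d_\la\exp\Big(-\frac{c_1\log d_\la}{44\log n}\Big),
\]
and the lemma holds with $c=\min(c_1/44,\,1/2)$.
\end{proof}

\begin{lemma}\label{lem:traces}
If $h$ is unitary and $|\tr h|,\,|\tr h^2|\leq n/10$, then $h$ is spread.
\end{lemma}

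\begin{proof}
Let $y_1,\dots,y_n$ be the eigenvalues in order of argument. For $|w|=1$,
\[
\sum_k|1+\bar wy_k+\bar w^2y_k^2|^2=3n+4\,\mathrm{Re}(\bar w\tr h)+2\,\mathrm{Re}(\bar w^2\tr h^2)\leq3.6\,n.
\]
An eigenvalue within distance $1/10$ of $w$ contributes at least $2.7^2>7.2$. So there are fewer than $n/2$ such eigenvalues.

Put $p=\lceil n/2\rceil$ and use the order $y_1,y_{p+1},y_2,y_{p+2},\dots$. For two consecutive terms of this list, each of the two closed arcs joining them contains at least $n/2$ eigenvalues. Their distance must therefore exceed $1/10$.
\end{proof}

\subsection{Products of random conjugates}
Let $u_1,\dots,u_m$ be independent and Haar distributed in $U(n)$. We will use the following concentration inequality \cite[Theorem 5.17]{Me}. Suppose $F:U(n)^m\to\mathbb R$ is $L$-Lipschitz for the metric $(\sum_j\|u_j-u_j'\|_2^2)^{1/2}$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Then for $t>0$,
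\begin{equation}\label{eq:conc}
\Pr(F\geq\EE F+t)\leq\exp\big(-(n-2)t^2/(24L^2)\big).
\end{equation}

Fix $\sigma\neq1$, and put
\[
s=s(\sigma),\qquad m=\lceil20n/s\rceil,\qquad h=\prod_{j=1}^m u_j\sigma u_j^{-1}.
\]
Note that $20n\leq ms\leq21n$. By Schur's lemma, the average of $u\sigma u^{-1}$ acts as a scalar in an irreducible representation. Hence every irreducible character $\chi$ of $U(n)$ satisfies
\begin{equation}\label{eq:product}
\EE\chi(h)=\chi(1)\big(\chi(\sigma)/\chi(1)\big)^m.
\end{equation}

\begin{lemma}\label{lem:random}
The matrix $h$ is spread with probability at least $1-8e^{-c_2n^2}$, where $c_2>0$ is an absolute constant.
\end{lemma}

\begin{proof}
We first estimate the expected traces. By \eqref{eq:product}, $\EE\tr h=n(1-s/n)^m\leq e^{-20}n$.

Put $f=\tr\sigma=n-s$ and $f_2=\tr\sigma^2$, so that $f\leq f_2\leq n$. The normalized characters of the symmetric and exterior squares at $\sigma$ are
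\[
b_\pm=\frac{f^2\pm f_2}{n(n\pm1)}.
\]
We have $0\leq b_+\leq1-s/(n+1)$ and $-1/2\leq b_-\leq1-s/n$. Thus $|b_\pm|\leq b$, where $b=1-s/(2n)$. Also
\[
0\leq b_+-b_-=\frac{2(nf_2-f^2)}{n(n^2-1)}\leq\frac{4s}{n^2-1}.
\]
Since $\tr h^2$ is the difference of these two characters at $h$, equation \eqref{eq:product} gives
\[
|\EE\tr h^2|=\Big|nb_+^m+\binom n2(b_+^m-b_-^m)\Big|\leq b^{m-1}(n+2ms)\leq86e^{-10}n.
\]
So both expected traces are less than $n/20$ in absolute value.

Next, $\|\sigma-1\|_2=\sqrt{2s}$. By the Cauchy--Schwarz inequality, replacing $u_j$ by $u_j'$ changes $u_j(\sigma-1)u_j^{-1}$, and hence $h$, by at most $2\sqrt{2s}\,\|u_j-u_j'\|_2$ in the trace norm. Therefore $\tr h$ and $\tr h^2$ are Lipschitz with constant $4\sqrt{2sm}\leq26\sqrt n$.

Apply \eqref{eq:conc} with $t=n/30$ to the real and imaginary parts of both traces, with both signs. Outside an event of probability at most $8e^{-c_2n^2}$, each trace is within $n/20$ of its mean. Lemma \ref{lem:traces} then applies.
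\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
By Proposition \ref{prop:gap}, we may assume that $\la_1-\la_n<n^{20}$ and $d_\la\geq\exp(Cn\log^2n)$. Taking $C\geq10$ gives $d_\la\geq n^{10n}$.

Let $\sigma\neq1$. Equation \eqref{eq:product} and Lemmas \ref{lem:spread} and \ref{lem:random} give
\[
\Big(\frac{|\phi_\la(\sigma)|}{d_\la}\Big)^m\leq\frac{\EE|\phi_\la(h)|}{d_\la}\leq2n^{-cCn}+8e^{-c_2n^2}.
\]
Take $C\geq43/c$. There is then an absolute constant $n_0$ such that, for $n\geq n_0$, the right side is at most $n^{-42n}\leq n^{-2sm}$. This proves \eqref{eq:char} for $n\geq n_0$.

Finally, take $C\geq10n_0$ as well. By \eqref{eq:weyl}, our assumption $\la_1-\la_n<n^{20}$ implies $d_\la\leq n^{10n^2}$. For $n<n_0$ this is less than $\exp(Cn\log^2n)$, so that case does not occur.
\end{proof}

\section{The rule and the irreducible representations of $\cA_{r,k}(n)$}\label{sec:rule}

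\subsection{The rule}

\begin{proof}[Proof of Theorem \ref{th:main}]
The identity permutation contributes
\[
M=f^\mu f^\nu\lfloor d_\la/n!\rfloor
\]
to the sum in \eqref{eq:round}. We show that $a_{\la\mu\nu}-M$ is a signed sum of length $M$.

A permutation that moves exactly the points $a_1<\dots<a_s$ is determined by the word $(\sigma(a_1),\dots,\sigma(a_s))\in[n]^s$. For such a permutation, $\lfloor\phi_\la(\sigma)/n!\rfloor$ is computable in polynomial time by Lemma \ref{lem:prefix}. By Theorem \ref{th:char}, its absolute value is at most $\lfloor d_\la/(n^{2s}n!)\rfloor+1$.

Combining this with Lemma \ref{lem:short} and Proposition \ref{prop:round}, we find that $a_{\la\mu\nu}-M$ is a signed sum of length
\[
f^\mu f^\nu\sum_{s=2}^n n^s\Big(\Big\lfloor\frac{d_\la}{n^{2s}n!}\Big\rfloor+1\Big)+n^{8n}\ \leq\ f^\mu f^\nu\Big(\frac{d_\la}{6\,n!}+2n^n+n^{8n}\Big).
\]
Theorem \ref{th:char} also gives $d_\la/n!\geq n^{9n}$, so this length is at most $M$. After appending zeros, we obtain a polynomial time computable $\epsilon:[M]\to\{-1,0,1\}$ with
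\[
a_{\la\mu\nu}=\sum_{y=1}^M\big(1+\epsilon(y)\big).
\]

The ordering of standard tableaux in Section \ref{sec:prelim} identifies $[M]$ with the set of triples $(P,Q,m)$. Define $\wt=1+\epsilon$. Then $a_{\la\mu\nu}$ counts the quadruples $(P,Q,m,e)$ with $1\leq e\leq\wt(\la,P,Q,m)$. These have polynomial size and can be recognized in polynomial time.
\end{proof}

The procedure that computes $\wt$ does not involve the constant $C$. That constant is needed only to prove that the procedure is correct.

\begin{cor}\label{cor:regular}
There is an absolute constant $C'$ such that $a_{\la\mu\nu}$ is in $\SP$ on the inputs for which $\la_1,\dots,\la_n$ take at least $\min(n,\,C'\sqrt n\log n)$ distinct values. In particular, the restriction coefficients are in $\SP$ for all regular highest weights $\la_1>\dots>\la_n$.
\end{cor}

\begin{proof}
Choose $p$ coordinates on which $\la$ takes distinct values. Under the subgroup $GL_p$ acting on these coordinates, the highest weight vector generates an irreducible module with regular highest weight. By \eqref{eq:weyl} its dimension is at least $2^{\binom p2}$. So \eqref{eq:large} holds if $n\geq3$ and $p\geq C'\sqrt n\log n$, for a suitable $C'$.

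Only boundedly many values of $n$ remain. For these, \eqref{eq:inner} and Lemma \ref{lem:prefix} compute $a_{\la\mu\nu}$ in polynomial time.
\end{proof}

\begin{remark}\label{rem:hard}
The rule does not come from an easy way of evaluating the coefficients, unless all of them are easy to evaluate. Let $\la$ be arbitrary, and let $\la^{(j)}$ be obtained by adding $j\,n^{20}n!$ cells to its first row.

The trace of $\sigma$ on the $e$-th symmetric power is a quasi-polynomial in $e\geq0$, of degree less than $n$ and period dividing $n!$. Expanding the Jacobi--Trudi determinant along its first row shows that $a_{\la^{(j)}\mu\nu}$ is a polynomial in $j\geq0$ of degree less than $n$. Its values at $j=1,\dots,n$ are covered by Theorem \ref{th:main}, and they determine $a_{\la\mu\nu}$ by interpolation. Thus, with $\la$ in binary, computing the coefficients in the range \eqref{eq:large} is polynomial time equivalent to computing all of them.
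\end{remark}

\subsection{Restriction of $W^\mu_{\cA_{r,k}(n)}$}
As in \cite{OZ}, put $W^\mu_{\cA_{r,k}(n)}=\Hom_{S_n}(W^\mu_{\CC S_n},\cP^r(V_{n,k}))$. The group $GL_k$ acts on this space through $\cA_{r,k}(n)$. Orellana and Zabrocki determine its dimension, and give a branching rule for removing one column of variables. Theorem \ref{th:main} refines both in large degree.

\begin{cor}\label{cor:algebra}
Let $n\geq3$ and $\mu\vdash n$.
\begin{enumerate}
\item If $k<n$ and $r\geq n^{21}$, then the multiplicity of every irreducible $GL_k$-module in $W^\mu_{\cA_{r,k}(n)}$ is given by the rule of Theorem \ref{th:main}.
\item If $\ell<n$ and $n^{21}\leq e\leq r$, then the same holds for the multiplicity of every irreducible $\cA_{r-e,k}(n)\times GL_\ell$-module of degree $e$ for $GL_\ell$ in $W^\mu_{\cA_{r,k+\ell}(n)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Applying $\Hom_{S_n}(W^\mu_{\CC S_n},-)$ to \eqref{eq:howe} gives
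\[
W^\mu_{\cA_{r,k}(n)}\cong\bigoplus_{\la}\big(W^\la_{GL_k}\big)^{\oplus a_{\la\mu}}.
\]
Every $\la$ in this sum has size $r$ and at most $k<n$ parts. So $\la_n=0$ and $\la_1\geq r/n\geq n^{20}$, and \eqref{eq:large} holds.

For the second claim, the part of $\cP^r(V_{n,k+\ell})$ of degree $e$ in the last $\ell$ columns is $\cP^{r-e}(V_{n,k})\otimes\cP^e(V_{n,\ell})$. Decompose the first factor by \eqref{eq:oz} and the second by \eqref{eq:howe}. The corresponding part of $W^\mu_{\cA_{r,k+\ell}(n)}$ is then
\[
\bigoplus_{\nu\vdash n}\ \bigoplus_{\la\vdash e}\big(W^\nu_{\cA_{r-e,k}(n)}\otimes W^\la_{GL_\ell}\big)^{\oplus a_{\la\mu\nu}},
\]
where $\la$ has at most $\ell$ parts. Again $\la_n=0$ and $\la_1\geq n^{20}$.
\end{proof}

\begin{thebibliography}{CHPPW}

\bibitem[AGL]{AGL} N. Avni, I. Glazer, M. Larsen,
\textit{Fourier and small ball estimates for word maps on unitary groups}, preprint, 2024.

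\bibitem[CHPPW]{CHPPW} M. Christandl, A. W. Harrow, G. Panova, P. M. Posta, M. Walter,
\textit{Plethysm is in $\#\mathsf{BQP}$}, {\tt arXiv:2602.08441}.

\bibitem[FFK]{FFK} S. Fenner, L. Fortnow, S. Kurtz,
\textit{Gap-definable counting classes}, J. Comput. System Sci. 48 (1994), 116--148.

\bibitem[GG]{GG} A. M. Garsia, I. Gessel,
\textit{Permutation statistics and partitions}, Adv. in Math. 31 (1979), 288--305.

\bibitem[Ho]{Ho} R. Howe,
\textit{Asymptotics of dimensions of invariants for finite groups}, J. Algebra 122 (1989), 374--379.

\bibitem[Ja]{Ja} J. C. Jantzen,
\textit{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[LT]{LT} M. Larsen, P. H. Tiep,
\textit{Uniform character bounds for finite classical groups}, Ann. of Math. 200 (2024), 1--70.

\bibitem[LP]{LP} A. Lauda, G. Panova,
\textit{Two-row Kronecker coefficients via Gaussian forests}, {\tt arXiv:2612.11653}.

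\bibitem[Le]{Le} M. Lee,
\textit{Restriction coefficients for partitions with at most three columns}, preprint, 2025.

\bibitem[Li]{Li} D. E. Littlewood,
\textit{Products and plethysms of characters with orthogonal, symplectic and symmetric groups}, Canad. J. Math. 10 (1958), 17--32.

\bibitem[Mac]{Mac} I. G. Macdonald,
\textit{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Me]{Me} E. S. Meckes,
\textit{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.

\bibitem[Na]{Na} S. P. Narayanan,
\textit{Hook restriction coefficients}, {\tt arXiv:2403.03443}.

\bibitem[NPPS]{NPPS} S. P. Narayanan, D. Paul, A. Prasad, S. Srivastava,
\textit{Some restriction coefficients for the trivial and sign representations}, {\tt arXiv:2211.15252}.

\bibitem[OZ]{OZ} R. Orellana, M. Zabrocki,
\textit{Howe duality of the symmetric group and a multiset partition algebra}, arXiv preprint, July 2020.

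\bibitem[OZ2]{OZ2} R. Orellana, M. Zabrocki,
\textit{Symmetric group characters as symmetric functions}, {\tt arXiv:1605.06672}.

\bibitem[OZ3]{OZ3} R. Orellana, M. Zabrocki,
\textit{Products of characters of the symmetric group}, J. Combin. Theory Ser. A 165 (2019), 299--324.

\bibitem[Pa]{Pa} I. Pak,
\textit{What is a combinatorial interpretation?}, in Open Problems in Algebraic Combinatorics, Amer. Math. Soc., 2024, 191--260.

\bibitem[PPS]{PPS} I. Pak, G. Panova, J. P. Swanson,
\textit{A combinatorial interpretation for certain plethysm and Kronecker coefficients}, {\tt arXiv:2511.02312}.

\bibitem[Po]{Po} U. Porod,
\textit{The cut-off phenomenon for random reflections II: complex and quaternionic cases}, Probab. Theory Related Fields 104 (1996), 181--209.

\bibitem[Sl]{Sl} Z. Slonim,
\textit{Kronecker coefficients of large degree and Littlewood--Richardson inequalities}, {\tt arXiv:2611.11593}.

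\end{thebibliography}

\end{document}
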